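\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Spectral portraits of the Orr--Sommerfeld problem for all polynomial
and almost all smooth or analytic profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Small disturbances of a viscous channel flow with a real velocity profile
$q(x)$, $|x|\le1$, are governed by the Orr--Sommerfeld problem
\begin{equation}\label{os}
\begin{gathered}
(D^2-\alpha^2)^2y=i\alpha R\left[(q-\lambda)(D^2-\alpha^2)y-q''y\right],\\
y(\pm1)=y'(\pm1)=0 .
\end{gathered}
\end{equation}
We write $D$ for $d/dx$, keep the wave number $\alpha>0$ fixed, and let the
Reynolds number $R$ grow. With $\varepsilon^2=(\alpha R)^{-1}$, the usual model
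for \eqref{os} is
\begin{equation}\label{model}
i\varepsilon^2y''+q(x)y=\lambda y,\qquad y(\pm1)=0 .
\end{equation}

Shkalikov \cite{S1,S2} asked for which profiles the spectra of these problems
can be described as $\varepsilon\to0$. For problem \eqref{os} a description is
known for linear and quadratic profiles and for a special class of monotone
analytic ones \cite{M,S1,S2,TS}. For problem \eqref{model} there are also
results for polynomials \cite{ST} and for some piecewise analytic functions
\cite{Re,IM}. In all these cases the eigenvalues gather on curves. We shall
prove one formula for the limit distribution of the eigenvalues of both
problems. It holds for every polynomial profile and for almost every smooth or
analytic profile, and no monotonicity is required. It shows, in particular,
that the spectrum of a fixed analytic flow need not gather on curves.

Let $\Delta_{\rm mod}=y(1)$, where $y$ solves the equation in \eqref{model}
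with Cauchy data $(0,1)$ at $-1$. Let $\Delta_{OS}=(Y_1Y_2'-Y_1'Y_2)(1)$, where
$Y_1,Y_2$ solve the equation in \eqref{os} with Cauchy data $(0,0,1,0)$ and
$(0,0,0,1)$ at $-1$. The letter $\Delta$ will stand for either determinant. Its
zeros in $\lambda$ are the eigenvalues. We denote by $\mu^\varepsilon$ the
measure which gives mass $\varepsilon$ to each zero, counted with multiplicity.
Convergence of measures is tested on continuous functions with compact support.

For $0<\rho<\infty$ let $K_\rho$ be the closed region bounded by the ellipse
\[
z(\theta)=\cosh(\rho+i\theta),
\]
and put $K_0=[-1,1]$, $K_\infty=\mathbb C$. For finite $\rho$ let $A_\rho$ be
the class of functions in $C^\infty(K_\rho)$ which are holomorphic in the
interior of $K_\rho$ and real on $[-1,1]$. Thus $A_0$ consists of all smooth
profiles. The zeros of
\[
s=s(z)=\sqrt{i(q(z)-\lambda)}
\]
are called \emph{turning points}. A \emph{path} is a piecewise $C^1$ curve from
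$-1$ to $1$. We introduce
\begin{equation}\label{u}
\ell(\gamma)=\int_\gamma|\Re(s\,dz)|,\qquad
u_\rho(\lambda)=\inf_{\gamma\subset K_\rho}\ell(\gamma),\qquad
\mu_\rho=\frac1{2\pi}\nabla^2u_\rho ,
\end{equation}
where $\nabla^2$ is the distributional Laplacian in $\lambda$. A path is
\emph{canonical} if $\Re(s\gamma')>0$ on it for a continuous branch of $s$
(at a corner, for both one-sided derivatives). In this case we put
$S_\gamma=\int_\gamma s\,dz$. Let $\Gamma_\rho$ be the closed set of those
$\lambda$ for which $K_\rho$ contains no canonical path. An arc on which
$\Re(s\,dz)=0$ is called \emph{vertical}.

\begin{theorem}\label{th1}
Let $q$ be a real non-constant polynomial. Then
$\mu^\varepsilon\to\mu_\infty$ as $\varepsilon\to0$ for both problems
\eqref{os} and \eqref{model}.

Let $E$ be the finite set formed by $q(\pm1)$ and the critical values of $q$.
Outside $E$ the support of $\mu_\infty$ coincides with $\Gamma_\infty$ and is
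locally a finite union of analytic arcs. A point $\lambda\notin E$ lies in
$\Gamma_\infty$ if and only if a shortest path in the metric
$|q(z)-\lambda|^{1/2}|dz|$ contains a vertical arc. On an arc of
$\Gamma_\infty$ one has
\begin{equation}\label{dens}
d\mu_\infty=\frac1{2\pi}\left|d(S_{\gamma_1}-S_{\gamma_2})\right|,
\end{equation}
where $\gamma_1,\gamma_2$ are canonical paths for $\lambda$ on the two sides of
the arc.
\end{theorem}

Away from this graph the two problems differ by an inviscid factor. For a path
$\gamma$ free of turning points, let $\mathcal R_\gamma(\lambda)=\phi(1)$, where
$\phi$ is the solution along $\gamma$ of the Rayleigh equation
\begin{equation}\label{ray}
\phi''=\Bigl(\alpha^2+\frac{q''}{q-\lambda}\Bigr)\phi,\qquad
\phi(-1)=0,\quad\phi'(-1)=1 .
\end{equation}

\begin{theorem}\label{th2}
Let $q$ be a real non-constant polynomial. On each compact subset of
$\mathbb C\setminus\Gamma_\infty$ and for small $\varepsilon$ we have
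$\Delta_{\rm mod}\ne0$ and
\[
\Delta_{OS}=\varepsilon^2\Delta_{\rm mod}\,\bigl(W(\lambda)+O(\varepsilon)\bigr),
\qquad W=\pm\frac{\mathcal R_\gamma}{s(-1)s(1)},
\]
where $\gamma$ is any canonical path. The function $W$ is holomorphic in
$\mathbb C\setminus\Gamma_\infty$ and all its zeros are isolated. They are, with
multiplicities, exactly the limits of Orr--Sommerfeld eigenvalues outside
$\Gamma_\infty$.
\end{theorem}

We now pass to general profiles. Fix $0\le\rho<\infty$, any $q_0\in A_\rho$, and
numbers $a_j>0$ such that $a_j=O(j^{-M})$ for every $M$ and $\log a_j=o(j)$.
An example is $a_j=ce^{-\sqrt j}$ with any $c>0$. Put
\begin{equation}\label{rand}
q=q_\omega=q_0+\sum_{j\ge0}\omega_ja_je^{-\rho j}T_j ,
\end{equation}
where $T_j$ are the Chebyshev polynomials and $\omega_j$ are independent and
uniformly distributed on $[-1,1]$. By the Markov and Bernstein inequalities,
$|T_j^{(l)}|\le j^{2l}e^{\rho j}$ on $K_\rho$. Hence the functions $q_\omega$
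form a compact subset of $A_\rho$. The profile is chosen once and does not
depend on $\varepsilon$. Our main result is the following.

\begin{theorem}\label{th3}
For almost every profile \eqref{rand}, and for both problems \eqref{os} and
\eqref{model}, we have $\varepsilon\log|\Delta|\to u_\rho$ in
$L^1_{\rm loc}(\mathbb C)$ and $\mu^\varepsilon\to\mu_\rho$ as
$\varepsilon\to0$ through all positive values.
\end{theorem}

Since $q_0$ is arbitrary, the conclusion holds for a prevalent subset of
$A_\rho$ in the sense of \cite{HSY}. The next theorem shows what these portraits
look like.

\begin{theorem}\label{th4}
{\rm(a)} The measure $\mu_0$ is the image of $(2\pi)^{-1}dx\,d\eta$ under the map
$(x,\eta)\mapsto q(x)-i\eta^2$ defined on $[-1,1]\times\mathbb R$. Thus, for
almost every smooth profile, the number of eigenvalues in a bounded domain $G$
with $\mu_0(\partial G)=0$ obeys the Weyl law
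\[
N(G)=\frac1{2\pi\varepsilon}
\operatorname{mes}\{(x,\eta):\ q(x)-i\eta^2\in G\}+o(\varepsilon^{-1}).
\]

{\rm(b)} Let $0<\rho<\infty$. For almost every profile \eqref{rand} the measure
$\mu_\rho$ has a smooth density on an open set of full area. On this set the
density is positive exactly at the points of $\Gamma_\rho$. If $q_0(x)=x$,
$\sinh\rho<1/\sqrt3$ and $\sum a_j$ is small enough, then $\Gamma_\rho$ contains
a disc.
\end{theorem}

So the spectrum of a typical smooth flow fills the whole semistrip
$\min q<\Re\lambda<\max q$, $\Im\lambda<0$. There are also analytic profiles,
arbitrarily close to the Couette profile, whose spectra fill an open set. The
words ``almost every'' cannot be removed, as Theorem~\ref{th1} shows.

Let us indicate what is taken from earlier work. For problem \eqref{model} with
a polynomial $q$, the limit graph and quantization formulas were given by
Shkalikov and Tumanov \cite{ST} in terms of Stokes complexes. The main new point
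of Theorems~\ref{th1} and~\ref{th2} is problem \eqref{os}, for which they carry
the comparison made in \cite{S1} to all polynomials. The use of the Rayleigh
equation on complex paths goes back to Lin and Wasow \cite{L,W}. The reading of
a WKB exponent as a distance between the leaves of $\Re(s\,dz)=0$ appears in
\cite{KNPS}. For a discrete analogue of \eqref{model}, Shapiro \cite{Sh} has
recently expressed the limit potential through a least action. His result for
non-monotone potentials is conditional.

Weyl laws produced by randomness are due to Hager and Sj\"ostrand \cite{H,Sj},
whose perturbations depend on $\varepsilon$. Bordeaux Montrieux and Sj\"ostrand
\cite{BS} treat large eigenvalues with a fixed random term of lower order and
finite smoothness. We share their general plan, which is a sure upper bound and
a probable lower bound for a determinant. To our knowledge Theorems~\ref{th3}
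and~\ref{th4} are new for the model problem as well. The auxiliary polynomial in
Lemma~\ref{avoid} is in the spirit of Bombieri and Pila \cite{BP}.

\bigskip
We turn to the proofs, and write $k=1/\varepsilon$. Two remarks will be used
throughout.

First, it suffices to prove that $k^{-1}\log|\Delta|\to u_\rho$ for almost every
$\lambda$. Indeed, Gronwall's inequality for the vector $(y,y'/k,\dots)$ shows
that these subharmonic functions are locally uniformly bounded above. A sequence
of such functions either tends to $-\infty$ locally uniformly or has a
subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. Thus
convergence almost everywhere gives convergence in $L^1_{\rm loc}$, and it
remains to apply $\nabla^2/2\pi$.

Second, suppose that the turning points are finite in number, lie in the
interior of $K_\rho$ and differ from $\pm1$. Then the infimum in \eqref{u} may be
taken over paths which avoid them, since one can go round them along small
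circles.

For finite $\rho$ we need paths on which $\Re(s\,dz)$ changes sign. Call a path
$\gamma\subset K_\rho$ without turning points \emph{taut} if it contains
successive \emph{reversal points} $z_j=z(\theta_j)$, $1\le j\le m$, with the
following properties.
\begin{itemize}
\item For a continuous branch of $s$, the function $\Re(s\gamma')$ is positive
at the start, and vanishes or changes sign only at the points $z_j$.
\item Near $z_j$ the path runs along the curve $z(\theta)$, and
\begin{equation}\label{psi}
\psi_j(\theta):=2(-1)^{j-1}\!\int_{z_j}^{z(\theta)}\!s\,dz
=-i\nu_j(\theta-\theta_j)-\beta_j(\theta-\theta_j)^2+O(|\theta-\theta_j|^3)
\end{equation}
with $\nu_j>0$ and $\Re\beta_j>0$.
\item The $2m$ numbers $e^{\pm i\theta_j}$ are distinct.
\end{itemize}
The case $m=0$ is that of a canonical path. A taut path remains taut under
$C^2$-small changes of $q-\lambda$; the points $z_j$ then move along it.

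To a taut path with $m\ge1$ and a large integer $n$ we attach a small
perturbation of the profile, which resonates at every reversal point. Put
\[
N_j=\lfloor n\nu_j\rfloor,\qquad \vartheta_j=\lfloor n\theta_j\rfloor/n,\qquad
\delta=n^{-4m-5}.
\]
Let $P_j$ be the polynomial of degree less than $2m$ which equals $1$ at
$e^{i\vartheta_j}$ and $0$ at the other points $e^{\pm i\vartheta_l}$. Define
$F_l$, $p$ and $p^*$ by
\begin{equation}\label{p}
\begin{gathered}
\sum_{j=1}^mP_j(\zeta)\zeta^{N_j}=\sum_lF_l\zeta^l,\\
p=2\delta\sum_lF_le^{-\rho l}T_l,\qquad
p^*=2\delta\sum_l\overline{F_l}\,e^{-\rho l}T_l .
\end{gathered}
\end{equation}
These sums have at most $2m^2$ terms, with $l\asymp n$ and $F_l=O(1)$.

\begin{lemma}\label{wkb}
Let $\rho<\infty$, and let $\gamma\subset K_\rho$ be a path without turning
points. The function $q$ is as in the definition of $A_\rho$, but need not be
real.

{\rm(a)} For large $k$ we have $|\Delta|\le Ce^{k\ell(\gamma)}$.

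{\rm(b)} If $\gamma$ is canonical, then
\[
\Delta_{\rm mod}=\frac{e^{kS_\gamma}\,(1+O(k^{-1}))}{2k\,(s(-1)s(1))^{1/2}},
\qquad
\Delta_{OS}=\pm\frac{e^{kS_\gamma}\,(\mathcal R_\gamma+O(k^{-1}))}
{2k^3\,(s(-1)s(1))^{3/2}} .
\]

{\rm(c)} Let $\gamma$ be taut, $m\ge1$ and $\mathcal R_\gamma\ne0$. Then the
determinant for the profile $q+tp+wp^*$ and for $k=n+\kappa$ equals
\[
c_ne^{\kappa\Phi}\,(t^m+o(1)),\qquad n\to\infty,
\]
uniformly for complex $|t|,|w|,|\kappa|\le2$. Here $c_n$ and $\Phi$ do not depend
on $t,w,\kappa$, and $|c_n|\ge n^{-C}e^{n\ell(\gamma)}$, $|\Phi|\le C$.

The estimates are uniform when $q-\lambda$ varies in a small $C^2$-neighbourhood
and stays bounded in $C^\infty(K_\rho)$.
\end{lemma}

\begin{proof}
We consider problem \eqref{os} with the profile $q+h$, where $h=tp+wp^*$. The
function $s$ always refers to $q$. In cases (a) and (b) take $h=0$, $n=k$ and
$\delta=k^{-5}$. On $K_\rho$ we have $h=O(\delta)$ and $h''=O(n^4\delta)$. The
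solutions of the equation extend to single-valued functions on $K_\rho$, so
$\Delta$ can be computed along $\gamma$.

\emph{Step 1. Reduction to an almost diagonal system.}
Let $S(z)=\int_{-1}^zs\,dz$. For $h=0$ the equation has the formal solutions
\[
y_\pm=e^{\pm kS}(s^{-5/2}+k^{-1}f_\pm+\dots),\qquad
y_j=\phi_j+k^{-2}f_j+\dots,\quad j=1,2,
\]
where $\phi_1,\phi_2$ solve the Rayleigh equation with Cauchy data $(1,0)$,
$(0,1)$ at $-1$. The successive coefficients are found from equations
$2s^3f'+5s^2s'f=g$ and from inhomogeneous Rayleigh equations. None of these is
singular on $\gamma$. Give the indices the weights $\sigma_\pm=\pm1$,
$\sigma_1=\sigma_2=0$. Truncate the series so that $y_a$ satisfies the equation
with error $O(\delta)e^{k\sigma_aS}$.

Let $A$ be the matrix with columns $e^{-k\sigma_aS}(y_a,y_a',y_a'',y_a''')^T$.
Expansion along the columns $\pm$ gives $\det A=\pm2k^5(1+O(k^{-1}))$. By
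Cramer's rule the last column $v$ of $A^{-1}$ satisfies
\[
v_\pm=\pm\tfrac12k^{-3}s^{-1/2}(1+O(k^{-1})),\qquad v_1,v_2=O(k^{-2}).
\]
The substitution $(y,y',y'',y''')^T=AX$ turns the perturbed equation into
\begin{gather*}
X'=\bigl(ks\operatorname{diag}(\sigma_a)+B\bigr)X,\\
B_{ab}=v_a\Bigl(ik^2e^{-k\sigma_bS}\bigl[h(D^2-\alpha^2)y_b-h''y_b\bigr]
+O(\delta)\Bigr).
\end{gather*}
In particular $B=O(n^4\delta)$. Near the reversal points $h''=O(n^2\delta)$
(see Step~3), and there
\begin{equation}\label{B}
B_{\mp\pm}=\mp\frac{i}{2ks^3}\,(k^2s^2h-h'')+O(\delta).
\end{equation}

The exterior product of two solutions satisfies a system of the same form. Its
indices are the pairs $I=\{a,b\}$, with weights
$\sigma_I=\sigma_a+\sigma_b\in\{-1,0,1\}$. The only entries leading from weight
$\pm1$ to weight $\mp1$ go from $\{\pm,j\}$ to $\{\mp,j\}$, $j=1,2$, and they
equal $B_{\mp\pm}$. Let $U$ be the transition matrix of this system along
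$\gamma$. Let $M_I$ be the minor of $A$ in the first two rows and the columns
$I$. Jacobi's formula for the minors of $A^{-1}$ gives
\begin{equation}\label{minors}
\Delta_{OS}=\frac1{\det A(-1)}\sum_{I,I'}\pm M_{I'}(1)\,U_{I'I}\,M_{I^c}(-1),
\end{equation}
where $I^c$ is the complementary pair. All $M_I$ are $O(k)$, and
\[
M_{\{\pm,j\}}=\mp ks^{-3/2}(\phi_j+O(k^{-1})).
\]

\emph{Step 2. The leading term.}
Expand $U$ by successive approximations in $B$. A term of order $r$ is an
integral, over $r$ ordered points of $\gamma$, of a product of $r$ entries of
the perturbation and the factor $\exp(k\int_\gamma\sigma\,dS)$. Here $\sigma$ is
a step function with values in $\{-1,0,1\}$ which can jump only at these points.
The exponential is $O(e^{n\ell(\gamma)})$. So the terms of order $r$ contribute
at most $Ce^{n\ell(\gamma)}(Cn^4\delta)^r/r!$, and (a) follows.

Let $\gamma$ be taut. Put $\sigma^0=\operatorname{sgn}\Re(s\gamma')$ and
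$\Phi=\int_\gamma\sigma^0dS$, so that $\Re\Phi=\ell(\gamma)$. Take small disjoint
arcs $V_j\subset\gamma$ around the points $z_j$, and let $r\le m$. If some $V_j$
contains none of the $r$ points, then $\sigma$ is constant on $V_j$, while
$\sigma^0$ changes sign there. Hence $\Re\int\sigma\,dS\le\ell(\gamma)-c$ with
$c>0$. Otherwise $r=m$ and each $V_j$ contains exactly one point. The same loss
then occurs unless $\sigma=\sigma^0$ outside the arcs $V_j$.

Thus, up to an error $O(e^{n\ell(\gamma)}(n^4\delta)^{m+1})$, the matrix $U$ has
only two non-zero entries. They lead from $\{+,j\}$ to $\{\pm,j\}$, $j=1,2$,
where the last sign is $(-1)^m$. Both equal $e^{k\Phi}J_1\cdots J_m$, where
\[
J_l=\int_{V_l}e^{k\psi_l}B_{\mp\pm}\,dz,
\]
with the upper signs for odd $l$. Insert this in \eqref{minors} and use
$\phi_1(-1)=1$, $\phi_2(-1)=0$, $\phi_2(1)=\mathcal R_\gamma$. We obtain
\begin{equation}\label{main}
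\Delta_{OS}=\frac{\pm e^{k\Phi}}{2k^3(s(-1)s(1))^{3/2}}
\Bigl[(\mathcal R_\gamma+O(k^{-1}))J_1\cdots J_m
+O\bigl((n^4\delta)^{m+1}\bigr)\Bigr].
\end{equation}
For $m=0$ this is (b).

\emph{Step 3. The integrals $J_j$.}
On $V_j$ put $x=\sqrt n\,(\theta-\theta_j)$. We have
$2e^{-\rho l}T_l(z(\theta))=e^{il\theta}+e^{-2\rho l}e^{-il\theta}$. By the
interpolation conditions,
\[
h=\delta\bigl(h_0+O((1+|x|)n^{-1/2})\bigr),\qquad
\frac{d^2h}{d\theta^2}=-N_j^2\delta\bigl(h_0+O((1+|x|)n^{-1/2})\bigr),
\]
where $h_0=te^{iN_j\theta}$ if $\rho>0$, and
$h_0=te^{iN_j\theta}+we^{-iN_j\theta}$ if $\rho=0$. Also
$dh/d\theta=O(n\delta)$. By \eqref{psi},
$-\nu_j^2=4s(z_j)^2z'(\theta_j)^2$. Therefore
\[
k^2s^2h-h''=-3n^2s(z_j)^2\delta\,\bigl(h_0+O((1+|x|)n^{-1/2})\bigr).
\]
Again by \eqref{psi},
\[
e^{k\psi_j+iN_j(\theta-\theta_j)}
=e^{-\beta_jx^2}+O\bigl(n^{-1/2}(1+|x|^3)e^{-cx^2}\bigr).
\]
The term with $w$ gives the Fourier transform of a Gaussian at the point
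$2N_j/\sqrt n$, which tends to zero. Now \eqref{B} yields
$J_j=d_jn^{1/2}\delta\,(t+o(1))$, where $|d_j|\asymp1$ and $d_j$ does not depend
on $t,w,\kappa$. Since $(n^4\delta)^{m+1}=\delta^m/n$, formula \eqref{main}
proves (c).

For problem \eqref{model} we use only $y_\pm=e^{\pm kS}(s^{-1/2}+\dots)$, and no
exterior product is needed. Here $v_\pm=\pm(2k)^{-1}s^{-1/2}(1+O(k^{-1}))$, and
\eqref{B} holds with $h''$ omitted. Formula \eqref{minors} is replaced by
$\Delta_{\rm mod}=\sum_{a,b} A_{1a}(1)U_{ab}v_b(-1)$, where $A_{1a}$ is the first
row of $A$. Steps 2 and 3 are the same, with $1$ in place of $-3$.
\end{proof}

Taut paths will be obtained from shortest paths. Let $0<\rho<\infty$. Call
$z(\theta)$ a \emph{tangency point} if $\Re(s\,z'(\theta))=0$. We say that the
pair $(q,\lambda)$ is \emph{regular} if
\begin{itemize}
\item[(i)] the turning points are simple, lie in the interior of $K_\rho$ and
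differ from $\pm1$;
\item[(ii)] the zeros of $\Re(s\,z'(\theta))$ are simple, and $z(\theta)$,
$z(-\theta)$ are never both tangency points.
\end{itemize}
For a polynomial $q$ and $\rho=\infty$, regularity means $\lambda\notin E$. The
turning points, the tangency points and $\pm1$ will be called \emph{special}.
For a regular pair they are finite in number. The metric $|s\,dz|$ on $K_\rho$ is
complete, so a shortest curve from $-1$ to $1$ exists, and it is a simple arc.

\begin{lemma}\label{geo}
Let $(q,\lambda)$ be regular, with $q$ not necessarily real. Suppose that a
shortest path contains no vertical arc joining two special points. Then there
is a simple taut path $\gamma$. If $\rho=\infty$, then $\gamma$ is canonical and
$S_\gamma=\sum S_j$. Here $S_j$ are the integrals of $s\,dz$ over the pieces
into which the turning points divide the shortest path, with signs such that
$\Re S_j>0$.
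\end{lemma}

\begin{proof}
Away from the turning points the metric is Euclidean in the local coordinate
$S=\int s\,dz$. There the shortest path is $C^1$, as is any shortest path in a
smooth Riemannian manifold with smooth boundary \cite{AA}. Off the boundary it
is straight in the coordinate $S$. A maximal straight piece can meet the
boundary only tangentially. If such a piece were vertical, its ends would be
special. Hence the tangent of the path can be vertical only at a tangency point
$z_*$.

By (ii), the boundary has non-zero curvature in the $S$-plane at $z_*$. The
region $K_\rho$ cannot lie on the convex side, for then a chord would shorten
the path. So the exterior is strictly convex near $z_*$, and there the path
cannot leave the boundary and return to it. On each side of $z_*$ it therefore
follows either the boundary or the tangent line at $z_*$. The tangent line is
vertical, so the path follows the boundary. Choose the sign of $S$ so that
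$\Re S$ has a maximum along the path at $z_*$. Then $\Re S$ decreases towards the
convex side, that is, along the exterior normal. By the Cauchy--Riemann
equations, $\partial_\theta\Im S<0$ at $z_*$. This gives \eqref{psi} with
$\nu_j>0$ and $\Re\beta_j>0$. The numbers $e^{\pm i\theta_j}$ are distinct by
(ii).

It remains to go round each turning point $\xi$ on the path. The three vertical
arcs issuing from $\xi$ cut a small metric ball into three sectors. The function
$S=\int_\xi^z s\,dz$ maps each sector onto a half-disc. The path enters and leaves
along non-vertical radii. They lie in different sectors, since otherwise a chord
would be shorter. Any two of the sectors are adjacent, and a branch of $S$ maps
their union onto a disc slit along a vertical radius. Replace the two radii by
a broken line through a point of the opposite vertical radius. On this line
$\Re S$ is strictly monotone, and the increment of $S$ is unchanged.
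\end{proof}

We next consider a real polynomial $q=q_dz^d+\dots$, $d\ge1$. Two degeneracies
have to be excluded: a vertical arc might persist on an open set of $\lambda$,
and $\mathcal R_\gamma$ might vanish identically. By an \emph{action} we mean the
integral of $s\,dz$ over a curve which joins two special points and otherwise
avoids the turning points. The actions and $\mathcal R_\gamma$ are holomorphic
germs in $\lambda$. They continue along every curve in $\mathbb C\setminus E$,
because the contour can be deformed as the turning points move. So we may study
them for $\lambda=q_d\tau^d$ with large $\tau$. The turning points are then
$\xi_j=\xi(e^{2\pi ij/d}\tau)$, where $\xi(\tau)=\tau+O(1)$ is a convergent
Laurent series with real coefficients.

\begin{lemma}\label{act}
An integer combination of actions cannot be a non-zero purely imaginary
constant.
\end{lemma}

\begin{proof}
For large $\tau$ such a function is $\sqrt{-iq_d}\,\tau^{d/2}$ times an integer
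combination of the integrals of $\sqrt{1-q/\lambda}\,dz$ over the segments
$[0,\pm1]$ and $[0,\xi_j]$. The first two integrals are power series in
$\tau^{-d}$, and they contribute no constant term. The others equal
$G(e^{2\pi ij/d}\tau)$, where
\[
G(\tau)=\xi\int_0^1\sqrt{1-q(x\xi)/q(\xi)}\,dx,\qquad\xi=\xi(\tau).
\]
The radicand divided by $1-x$ is holomorphic in $1/\xi$ and tends uniformly to
$1+x+\dots+x^{d-1}$. Hence $G=\sum_{l\le1}g_l\tau^l$ with real $g_l$. For odd $d$
there is no constant term. For even $d$ the $j$-th integral contributes
$(-1)^j\sqrt{-iq_d}\,g_{-d/2}$. Thus the constant term lies on the line
$\sqrt{-iq_d}\,\mathbb R$, which meets $i\mathbb R$ only at zero.
\end{proof}

\begin{lemma}\label{rayl}
No germ $\mathcal R_\gamma(\lambda)$ vanishes identically.
\end{lemma}

\begin{proof}
For $d=1$ we have $\mathcal R_\gamma=\alpha^{-1}\sinh2\alpha$. Let $d\ge2$, and
let $\tau\to\infty$ along a ray on which the numbers $\Re(e^{2\pi ij/d}\tau)$ are
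distinct and non-zero. We have
\[
\frac{q''}{q-\lambda}=\sum_j\frac{r_j}{z-\xi_j},\qquad
r_j=\frac{q''(\xi_j)}{q'(\xi_j)},\qquad |r_j|\asymp|\tau|^{-1}.
\]
Cut the plane along the rays $\xi_j[1,\infty)$. For a special point $a$, let
$g(a,z)$ be the solution of the Rayleigh equation in the cut plane with Cauchy
data $(0,1)$ at $a$. The Frobenius exponents at $\xi_j$ are $0$ and $1$. So
$g(\xi_j,\cdot)$ is holomorphic at $\xi_j$, and every solution $\phi$ has a
finite limit there. After $n$ turns around $\xi_j$ the solution $\phi$ gains the
term $2\pi in\,r_j\phi(\xi_j)g(\xi_j,\cdot)$.

We claim that for special points $a,b$
\begin{equation}\label{g}
g(a,b)=\alpha^{-1}\sinh\alpha(b-a)+o\bigl(e^{\alpha|\Re(b-a)|}\bigr).
\end{equation}
This is clear if $a=b$ or $\{a,b\}=\{-1,1\}$. Otherwise $|b-a|\asymp|\tau|$, and
on the segment $[a,b]$ we use the equation
\[
g(a,x)=\frac{\sinh\alpha(x-a)}\alpha+
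\int_a^x\frac{\sinh\alpha(x-y)}\alpha\,\frac{q''(y)}{q(y)-\lambda}\,g(a,y)\,dy .
\]
Write $\langle z\rangle=\min(1,|z|)$. Then
$|\sinh\alpha z|\le C\langle z\rangle e^{\alpha|\Re z|}$ and
$\langle x-y\rangle\le\langle x-a\rangle\langle b-y\rangle$. Consider the space
of functions dominated by $\langle x-a\rangle e^{\alpha|\Re(x-a)|}$, with the
weighted supremum norm. In it the integral operator has norm at most
\[
\frac C{|\tau|}\int_a^b\frac{\langle y-a\rangle\langle b-y\rangle\,|dy|}
{\min(|y-a|,|b-y|)}=O\Bigl(\frac{\log|\tau|}{|\tau|}\Bigr).
\]
This proves \eqref{g}.

Up to homotopy, the continued path runs in the cut plane except that it makes
$n_l\ne0$ turns around turning points $b_l$, $l=1,\dots,r$, in this order, with
$b_l\ne b_{l+1}$. This description does not change along the ray. Hence
\[
\mathcal R_\gamma=g(-1,1)+\sum_{e\ge1}\ \sum_{l_1<\dots<l_e}
g(-1,b_{l_1})\,c_{l_1}\,g(b_{l_1},b_{l_2})\cdots c_{l_e}\,g(b_{l_e},1),
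\]
where $|c_l|\asymp|\tau|^{-1}$. If $r=0$, then
$\mathcal R_\gamma\to\alpha^{-1}\sinh2\alpha\ne0$.

Let $r\ge1$. Neighbouring members of the sequence
$-1,\Re b_1,\dots,\Re b_r,1$ differ by at least $c|\tau|$. Let $L$ be the total
variation of this sequence and $e_0$ the number of its interior local extrema.
By \eqref{g}, the term which selects exactly these extrema has modulus
$\asymp|\tau|^{-e_0}\exp(\alpha L)$. A term which selects them together with
other points is smaller by a factor $O(|\tau|^{-1})$. A subsequence which omits
an extremum has variation at most $L-c|\tau|$, so its term is exponentially
smaller. Thus $\mathcal R_\gamma\ne0$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Theorem~\ref{th2} follows from Lemma~\ref{wkb}(b), Lemma~\ref{rayl} and
Hurwitz's theorem. The function $W$ does not depend on $\gamma$, being the limit
of $k^2\Delta_{OS}/\Delta_{\rm mod}$.

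Write $u=u_\infty$. Comparing (a) and (b) of Lemma~\ref{wkb} for
$\Delta_{\rm mod}$, we see that a canonical path minimizes $\ell$. So outside
$\Gamma_\infty$ the function $u=\Re S_\gamma$ is harmonic, and
$k^{-1}\log|\Delta|\to u$ there, except possibly at the zeros of $W$.

Fix $\lambda_0\notin E$ and a small disc $G$ centred at $\lambda_0$. For
$\lambda\in G$ the shortest paths have bounded length and lie in a fixed compact
set. Cover this set by finitely many small discs, each containing at most one
turning point. Every straight piece of a shortest path splits into a bounded
number of parts, each lying in one disc. No such part winds round the turning
point $\xi$ of its disc, because $\arg\int_\xi^zs\,dz$ changes on it by less than
$\pi$. Hence the pieces belong to finitely many homotopy classes. Their actions
are therefore values of functions from a finite family $\mathcal S$, holomorphic
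in $G$.

A vertical piece has a non-zero imaginary action. By Lemmas~\ref{geo}
and~\ref{act}, the set $\Gamma_\infty\cap G$ lies in the union $Z$ of the curves
$\Re S=0$ with non-constant $S\in\mathcal S$. Thus $\Gamma_\infty$ has zero area,
and $\mu^\varepsilon\to\mu_\infty$.

To find the support, let $u(\lambda,\chi)$ be defined as $u$, but with $\chi s$ in
place of $s$, where $\chi\in\mathbb C$. Let $S_j$ be the actions of the pieces of
a shortest path. Then
\begin{equation}\label{conv}
u(\lambda,\chi)=\sum_j|\Re(\chi S_j)|,\qquad\lambda\notin E .
\end{equation}
Indeed, the inequality $\le$ is trivial. If no summand vanishes, equality follows
from Lemma~\ref{geo} and the minimality of canonical paths, both applied to
$\chi s$. It extends to all $\chi$ because an infimum of continuous functions is
upper semicontinuous. In particular, $u(\lambda,\chi)$ is convex in $\chi$.

Suppose that a shortest path at $\lambda_0$ has vertical pieces. Choose the signs
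so that $\Im S_j>0$ for these pieces and $\Re S_j>0$ for the others. Denote the
sums of the actions of the two kinds by $S_{\rm v}$ and $S_{\rm o}$. For
$\chi=e^{\mp i\vartheta}$ with small $\vartheta>0$, Lemma~\ref{geo} gives a path
which is canonical for $\chi s$ and has action $S^\pm=S_{\rm o}\pm S_{\rm v}$.
It stays canonical for nearby $\lambda$ and $\chi$. So for $\lambda$ near
$\lambda_0$ the convex function $u(\lambda,\cdot)$ equals
$\Re(\chi S^\pm(\lambda))$ on an open set of $\chi$, and therefore majorizes it
everywhere. Taking $\chi=1$ we get
\[
u\ge\max(\Re S^+,\Re S^-)\quad\text{near }\lambda_0,
\]
with equality at $\lambda_0$ for both signs. Since $u$ is upper semicontinuous,
it is continuous at $\lambda_0$. If $u$ were harmonic near $\lambda_0$, the
minimum principle would give $\Re S^+\equiv\Re S^-$. Then $S_{\rm v}$ would be a
non-zero imaginary constant, contrary to Lemma~\ref{act}.

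If a shortest path at $\lambda_0$ has no vertical piece, then
$\lambda_0\notin\Gamma_\infty$ by Lemma~\ref{geo}. Hence $u$ is continuous outside
$E$, and the three descriptions of the graph in Theorem~\ref{th1} agree.

Finally, for small $G$ the set $Z$ consists of finitely many analytic arcs
issuing from $\lambda_0$. In a sector between them $u$ is harmonic. By
\eqref{conv} it coincides there with one of finitely many functions
$\Re\sum\pm S_j$, $S_j\in\mathcal S$. The jump of its normal derivative across an
arc gives \eqref{dens}. This density is either zero on the arc or has only
isolated zeros. There is no atom at $\lambda_0$, since $u$ is bounded. So
$\Gamma_\infty\cap G$ is the union of some of these arcs.
\end{proof}

We now prepare the proof of Theorem~\ref{th3}. For a single value of $k$,
Lemma~\ref{wkb}(c) shows that most perturbations make the determinant large.
The next lemma lets us treat a whole interval of $k$ at once.

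\begin{lemma}\label{avoid}
Let $m\ge1$, and let $f(t,w,\kappa)$ be holomorphic for $|t|,|w|,|\kappa|\le2$,
with $|f-t^m|\le1/16$. Let $0<\eta<1$. The set of $t$, $|t|\le1$, such that
$|f(t,\bar t,\kappa)|\le\eta$ for some $\kappa\in[-\frac12,\frac12]$ has area at
most $C_m\eta^{1/(8m^2)}$.
\end{lemma}

\begin{proof}
Put $f^*(t,w,\kappa)=\overline{f(\bar w,\bar t,\bar\kappa)}$. Then $|f^*|=|f|$
when $w=\bar t$ and $\kappa$ is real. Let $\|\cdot\|$ be the sum of the moduli of
the Taylor coefficients. By Cauchy's inequalities,
$\|f-t^m\|\le\frac12$ and $\|f^*-w^m\|\le\frac12$.

Sorting the monomials, write a series $H$ as $t^mH_1+w^mH_2+H_3$, where $H_3$ has
degree less than $m$ in $t$ and in $w$, and $\sum\|H_j\|=\|H\|$. Replacing $t^m$,
$w^m$ by $f$, $f^*$ causes an error of norm at most $\|H\|/2$. By iteration,
\begin{equation}\label{div}
H=fQ_1+f^*Q_2+\sum_{a,b<m}h_{ab}(\kappa)t^aw^b,
\end{equation}
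where $Q_1,Q_2,h_{ab}$ depend linearly on $H$ and have norms at most $2\|H\|$.

Let $N=4m^2$, $r=\eta^{1/(2N)}$ and $\kappa_0\in[-\frac12,\frac12]$. The
polynomials $H(t,w)$ of degree at most $N$ form a space of dimension greater
than $N^2/2=2Nm^2$. So there is such an $H$ with $\|H\|=1$ for which all $m^2$
functions $h_{ab}$ vanish to order $2N$ at $\kappa_0$. Suppose that
$|f(t,\bar t,\kappa)|\le\eta$, with $t,\kappa$ as in the statement and
$|\kappa-\kappa_0|\le r$. Then \eqref{div} and Schwarz's lemma give
$|H(t,\bar t)|\le C\eta$.

We use the Remez inequality in the following form \cite{BG}: a polynomial of
degree at most $N$ in two real variables, whose coefficient vector has norm at
least $c$, is at most $\eta$ in modulus on a subset of the unit disc of area at
most $C(N,c)\eta^{1/N}$. So the values of $t$ in question cover an area $O(r^2)$.
Summing over $O(1/r)$ points $\kappa_0$ gives the bound $O(r)$.
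\end{proof}

\begin{lemma}\label{gen}
For almost every pair $(\omega,\lambda)$ there is a taut path
$\gamma\subset K_\rho$ for $q_\omega$ with $\mathcal R_\gamma(\lambda)\ne0$.
\end{lemma}

\begin{proof}
Let $\rho=0$ and $\gamma=[-1,1]$. By Sard's theorem we may assume that
$\Im\lambda\ne0$ and that $\Re\lambda$ is neither a critical value of $q$ nor
$q(\pm1)$. For $\Im\lambda>0$ the path is canonical. For $\Im\lambda<0$ the
function $\Re s$ vanishes exactly where $q=\Re\lambda$, and these zeros
$z_j=\cos\theta_j$ are simple. Choosing the sign of $\theta_j$ we get $\nu_j>0$,
so $\gamma$ is taut. The function $\mathcal R_\gamma$ is holomorphic in both
half-planes and tends to $\alpha^{-1}\sinh2\alpha$ at infinity. This settles the
case $\rho=0$. Now let $\rho>0$.

\emph{Step 1. For each $q$, almost every $\lambda$ is regular.}
For condition (i) this is clear. The point $z=z(\theta)$ is a tangency point if
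and only if the number $Q=(s\,z')^2=i(q(z)-\lambda)(1-z^2)$ is negative. This
means that
\[
\lambda=\Lambda(\theta,r):=q(z)-\frac{ir}{1-z^2}\quad\text{for some }r>0 .
\]
Differentiating the identity $Q(\theta,\Lambda(\theta,r))=-r$ we get
$Q_\theta=\Lambda_\theta/\Lambda_r$. If $\lambda$ is a regular value of
$\Lambda$, then $\Im Q_\theta\ne0$, so the zero of $\Re\sqrt Q$ is simple. By
Sard's theorem this holds for almost all $\lambda$. The rays
$\Lambda(\theta,\cdot)$ and $\Lambda(-\theta,\cdot)$ are parallel only when
$(1-z^2)^2$ is real, which happens for finitely many $\theta$. For the other
$\theta$ the lines containing them meet at a point depending smoothly on
$\theta$. So the second part of (ii) also fails only on a set of zero area.

The regular pairs $(\omega,\lambda)$ form an open set. On a small neighbourhood
of such a pair the special points move smoothly, and the curves joining them
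fall into countably many homotopy classes. By Lindel\"of's theorem, it is enough
in the next two steps to fix one class and to argue near one pair at which this
class contains a simple arc.

We shall use the following consequence of Fubini's theorem. Suppose that a
$C^1$ function of $(q,\lambda)$ has, at some pair, a non-zero derivative in the
direction of a real polynomial $P$. Then its zeros near this pair form a null
set. Indeed, $P$ is a finite combination of the $T_j$, and each line in this
direction locally contains at most one zero. We also recall that, by
Mergelyan's theorem, a non-zero measure on a simple arc cannot annihilate all
monomials.

\emph{Step 2. For almost every pair, no simple vertical arc joins two special
points.}
We need only arcs with no turning points inside. Let $a\ne b$ be the ends, and
put $H=\Re\int_a^bs\,dz$ and $T=\int_a^bdz/s$. For fixed $q$ we have
$dH=\Re(-\frac i2T\,d\lambda)$. The moving ends contribute nothing, because $s=0$
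at a turning point and $\Re(s\,z')=0$ at a tangency point. So the set where
$H=0$ and $T\ne0$ is null.

Take $P=z^l(z-a)(z-\bar a)(z-b)(z-\bar b)$. Adding a small multiple of $P$ to $q$
does not move $a$ and $b$. The derivative of $T$ in this direction is
$-\frac i2\int_a^bPs^{-3}dz$, and it is non-zero for some $l$. Hence the set
$T=0$ is locally null too.

\emph{Step 3. For almost every pair, $\mathcal R_\gamma\ne0$ for all simple paths
without turning points.}
Suppose that $\mathcal R_\gamma=0$, so that the solution $\phi$ of \eqref{ray}
vanishes at both ends. Put $\Psi=\phi^2/(q-\lambda)$. By variation of constants,
the derivative of $\mathcal R_\gamma$ in the direction $P$ is a non-zero
multiple of
\[
\int_\gamma\Psi\Bigl(P''-\frac{q''P}{q-\lambda}\Bigr)dz
=\int_\gamma P\Bigl(\Psi''-\frac{q''\Psi}{q-\lambda}\Bigr)dz .
\]
The last bracket equals $2/(q(-1)-\lambda)\ne0$ at $-1$. So the derivative is
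non-zero for some monomial $P$, and the set $\mathcal R_\gamma=0$ is locally
null.

The three steps and Lemma~\ref{geo} give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemma~\ref{gen}, almost all pairs $(\omega,\lambda)$ are covered by countably
many open sets $\mathcal O\times G$ of the following kind. On each of them one
path $\gamma$ is taut, $|\mathcal R_\gamma|\ge c>0$, and Lemma~\ref{wkb} holds
uniformly. Fix such a set and a point $\lambda\in G$. Write $\ell_\omega$ for
$\ell(\gamma)$. We shall show that
\begin{equation}\label{low}
\liminf_{k\to\infty}k^{-1}\log|\Delta|\ge\ell_\omega
\quad\text{for almost every }\omega\in\mathcal O .
\end{equation}
This is sufficient. Indeed, for almost every pair, Lemma~\ref{wkb}(a) shows that
the upper limit is at most $u_\rho\le\ell_\omega$. By Fubini's theorem we then
have, for almost every $\omega\in\mathcal O$,
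\begin{equation}\label{eq}
\lim_{k\to\infty}k^{-1}\log|\Delta|=u_\rho=\ell(\gamma)
\quad\text{almost everywhere in }G .
\end{equation}

For $m=0$ inequality \eqref{low} follows from Lemma~\ref{wkb}(b). Let $m\ge1$ and
$\eta>0$. Denote by $\mathcal B_n$ the set of $\omega\in\mathcal O$ such that
$|\Delta|\le e^{n(\ell_\omega-\eta)}$ for some real $k$ with
$|k-n|\le\frac12$. The data $(N_j,\vartheta_j)$ in \eqref{p} take $O(n^{2m})$
values as $\omega$ varies. Fix these data, and hence $p$, and let
$\mathcal B_n'$ be the corresponding part of $\mathcal B_n$.

Let $\mathcal J$ be the set of indices $l$ in \eqref{p}. Fix all $\omega_l$ with
$l\notin\mathcal J$, and use the coordinates $x_l=a_l\omega_l$,
$l\in\mathcal J$. Adding the real polynomial $tp+\bar tp^*$ to the profile
shifts them by $x_l(t)=2\delta(tF_l+\overline{tF_l})$. The interpolation
conditions give $|\sum x_l(t)e^{il\vartheta_1}|=2\delta|t|$. Hence
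\[
2\delta|t|\le\sum_{l\in\mathcal J}|x_l(t)|\le C\delta|t| .
\]
Foliate $\mathbb R^{\mathcal J}$ by the two-dimensional planes parallel to
$\{x(t):t\in\mathbb C\}$.

Suppose that a plane contains a point $\omega\in\mathcal B_n'$. Any other point
$\omega'\in\mathcal B_n'$ of this plane satisfies
$q_{\omega'}=q_\omega+tp+\bar tp^*$, where
$|t|\le\delta^{-1}\sum_{l\in\mathcal J}a_l\le1$ for large $n$. Also
$\ell_{\omega'}=\ell_\omega+o(1)$. Apply Lemma~\ref{wkb}(c) to $q_\omega$, and
let $f(t,w,\kappa)$ be the determinant divided by $c_ne^{\kappa\Phi}$. Since
$\omega'\in\mathcal B_n$, for large $n$ we have
$|f(t,\bar t,\kappa)|\le e^{-\eta n/2}$ for some
$\kappa\in[-\frac12,\frac12]$. By Lemma~\ref{avoid}, the section of
$\mathcal B_n'$ by the plane has area $O(e^{-c\eta n})$.

The coordinates $x_l$ range over a bounded box of dimension at most $2m^2$.
Their joint density is $\prod_{l\in\mathcal J}(2a_l)^{-1}=e^{o(n)}$. By Fubini's
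theorem the probability of $\mathcal B_n$ is at most
$Cn^{2m}e^{-c\eta n+o(n)}$. These numbers are summable. The Borel--Cantelli
lemma, applied for a sequence $\eta\to0$, proves \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
(a) We have $u_0(\lambda)=\int_{-1}^1|\Re\sqrt{i(q(x)-\lambda)}|\,dx$. For fixed
$x$ the integrand is continuous in $\lambda$ and harmonic off the ray
$\lambda=q(x)-i\eta^2$, $\eta\ge0$. Its normal derivative jumps by $1/\eta$
across this ray, whose line element is $2\eta\,d\eta$. So its Laplacian is the
image of the measure $d\eta$ on $\mathbb R$. It remains to integrate in $x$ and
to apply Theorem~\ref{th3}.

(b) For almost every $\omega$, the sets $G$ in \eqref{eq} cover almost the whole
plane. If $m=0$, then $G\cap\Gamma_\rho=\varnothing$ and $\ell(\gamma)$ is
harmonic in $G$. If $m\ge1$, then locally $\ell(\gamma)$ is the sum of a harmonic
function and the non-degenerate local maxima in $\theta$ of the functions
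\[
H_j(\theta,\lambda)=2(-1)^{j-1}\Re\int_{-1}^{z(\theta)}s\,dz .
\]
Each $H_j$ is harmonic in $\lambda$. By implicit differentiation, the Laplacian
of its maximum is
$|\nabla_\lambda\partial_\theta H_j|^2/|\partial_\theta^2H_j|$. So $\mu_\rho$ has
in $G$ the density
\[
\frac1{4\pi}\sum_{j=1}^m\frac{|1-z_j^2|}{|q(z_j)-\lambda|\,\Re\beta_j}>0 .
\]
Outside $\Gamma_\rho$ the function $u_\rho$ equals $\Re S_\gamma$ almost
everywhere, with a canonical $\gamma$, by Lemma~\ref{wkb}. Hence $\mu_\rho$
vanishes there, and $G\subset\Gamma_\rho$.

Finally, let $q(z)=z$ and $\lambda=-iv$, where $\sinh\rho<v<1/\sqrt3$. The
primitive $S=\frac23e^{i\pi/4}(z+iv)^{3/2}$ of $s$ is single-valued in $K_\rho$.
Since $\arctan v<\pi/6$, we have $\Re S(\pm1)>0$. On the part of the imaginary
axis lying in $K_\rho$ we have $\Re S<0$. Every path crosses this axis, so no
path in $K_\rho$ is canonical. These inequalities persist under uniformly small
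changes of $q-\lambda$ on $K_\rho$. As $|q_\omega-q_0|\le\sum a_j$ there,
$\Gamma_\rho$ contains a disc centred at $-iv$ when $\sum a_j$ is small.
\end{proof}

\end{document}
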